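\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\bg}{\boldsymbol g}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A characterisation of robustness of ergodic properties\\ under nonautonomous perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any $C^1$ local diffeomorphism of a closed manifold. We prove that the time averages of $f$ survive all $C^1$-small time dependent perturbations if and only if large deviations are exponentially rare, uniformly in the perturbation. No hyperbolicity is assumed. More generally, we characterise the measures that have a basin of positive volume for some composition of maps $g_n\to f$. They include every ergodic measure satisfying Pesin's entropy formula. For circle coverings and surface diffeomorphisms we list them all in terms of $f$ alone. In particular, a $C^2$ area preserving surface diffeomorphism is robust exactly when it is Anosov or uniquely ergodic.
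\end{abstract}

\section{Introduction}

Suppose that the evolution of a system from time $n$ to time $n+1$ is given by a map $g_n$, and that all we know about $g_n$ is that it is close to a model $f$. The errors need not be random or stationary. Do the statistics of $f$ still describe what is observed?

Tanzi, Pereira and van Strien \cite{TPS} asked whether such errors can change the statistical behaviour of a set of orbits of positive volume. They proved that this cannot happen for smooth expanding maps, nor for a class of piecewise expanding maps, and called this property robustness. They also showed that it does happen for intermittent maps, although these are stochastically stable. This leaves the problem of finding what separates the two cases.

We solve this problem for local diffeomorphisms, in every dimension and for perturbations that are small in the $C^1$ topology. The answer is a dichotomy. Either deviations of time averages have exponentially small volume under all small perturbations, or a different statistical behaviour occurs on a set of positive volume, and it does so for a perturbation whose size tends to zero with time. The main point is that any subexponentially rare behaviour within a chain class can be amplified in this way.

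Section~\ref{sec:statements} contains the statements, a discussion of earlier work and an outline of the argument. Section~\ref{sec:appl} gives applications. The main theorem is proved in Section~\ref{sec:proof}. In the appendix we relate its criterion to entropy and Lyapunov exponents.

\section{Statements of the Results}\label{sec:statements}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with normalised volume $m$, and let $f:M\to M$ be a $C^1$ local diffeomorphism. A sequence $\bg=(g_0,g_1,\dots)$ of $C^1$ local diffeomorphisms is a \emph{$\delta$-perturbation} if every $g_n$ is within $C^1$ distance $\delta$ of $f$. It is a \emph{vanishing perturbation} if $g_n\to f$ in $C^1$. We write
\[
\bg^n=g_{n-1}\circ\dots\circ g_0,\qquad e_n^{\bg}(x)=\frac1n\sum_{k=0}^{n-1}\delta_{\bg^k(x)},
\]
and metrise the weak topology on probability measures by the Kantorovich distance $W$. The \emph{basin} of $\mu$ is the set of $x$ with $e_n^{\bg}(x)\to\mu$. Put
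\[
\mc P(f)=\{\mu:\ \text{the basin of $\mu$ has positive volume for some vanishing perturbation}\}.
\]

A compact set $\mc K$ of probability measures is \emph{robust} if for every $\epsilon>0$ there is $\delta>0$ such that, for every $\delta$-perturbation $\bg$,
\[
\limsup_{n\to\infty}W\big(e_n^{\bg}(x),\mc K\big)\le\epsilon\qquad\text{for $m$-almost every }x.
\]
We say that $f$ is \emph{robust with measure $\mu$} if $\{\mu\}$ is robust. This is the property studied in \cite[Theorem~A(3) and Corollary~1]{TPS}. The \emph{rate} of a probability measure $\mu$ is
\[
I(\mu)=\lim_{\delta\to0}\ \liminf_{n\to\infty}\ -\frac1n\log\ \sup_{\bg}\ m\{x:\ W(e_n^{\bg}(x),\mu)<\delta\},
\]
where the supremum is over all $\delta$-perturbations. The limit in $\delta$ is monotone, and $I$ is lower semicontinuous. Finally, two points are in the same \emph{chain class} of $f$ if for every $\delta>0$ each can be reached from the other by a $\delta$-pseudo-orbit of positive length.

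\begin{theo}\label{thmA}
Let $f$ be a $C^1$ local diffeomorphism of $M$.
\begin{enumerate}
\item[(1)] For a probability measure $\mu$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu\in\mc P(f)$;
\item[(b)] for some vanishing perturbation the basin of $\mu$ has Hausdorff dimension $d$;
\item[(c)] $\mu$ is carried by one chain class and $I(\mu)=0$.
\end{enumerate}
\item[(2)] The set $\mc P(f)$ is nonempty and compact, and it is the smallest robust set. In particular $f$ is robust with measure $\mu$ if and only if $\mc P(f)=\{\mu\}$.
\item[(3)] The map $f$ is robust with measure $\mu$ if and only if for every $\epsilon>0$ there are $\delta,c,K>0$ such that
\begin{equation}\label{LD}
m\{x:\ W(e_n^{\bg}(x),\mu)\ge\epsilon\}\le Ke^{-cn}
\end{equation}
for all $\delta$-perturbations $\bg$ and all $n\ge1$.
\end{enumerate}
\end{theo}

Part (1) turns a subexponential lower bound at finite times into exact convergence on a set of positive volume. Part (2) says that $\mc P(f)$ accounts for everything that small errors can produce. By Part (3), a qualitative almost everywhere statement forces an exponential estimate.

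We next describe $\mc P(f)$ in terms of $f$. For a chain class $C$, let $\mc M(C)$ be the set of $f$-invariant probabilities carried by $C$, and let $\mc P_C=\mc P(f)\cap\mc M(C)$. Denote the Lyapunov exponents by $\lambda_1\ge\dots\ge\lambda_d$ and singular values by $\sigma_1\ge\dots\ge\sigma_d$. An invariant measure satisfies \emph{Pesin's formula} if $h_\mu(f)=\int\sum_i\lambda_i^+\,d\mu$. The class $C$ is \emph{dominated of index} $u\in\{1,\dots,d-1\}$ if, for some $K,c>0$,
\[
\sigma_{u+1}(D_xf^n)\le Ke^{-cn}\sigma_u(D_xf^n)\qquad\text{for all }x\in C,\ n\ge0.
\]
By \cite[Theorem~1]{BG} this is equivalent to the existence of a dominated splitting $E\oplus F$, with $\dim E=u$, over the space of full orbits in $C$. By convention every class is dominated of index $d$.

\begin{theo}\label{thmB}
Let $C$ be a chain class of $f$.
\begin{enumerate}
\item[(1)] $\mc P_C$ is convex and contains every $\mu\in\mc M(C)$ that satisfies Pesin's formula.
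\item[(2)] If $C$ is dominated of index $u$, then $h_\mu(f)\ge\int(\lambda_1+\dots+\lambda_u)\,d\mu$ for all $\mu\in\mc P_C$.
\item[(3)] If $C$ is not dominated of any index $u<d$, then $\mc P_C$ contains every $\mu\in\mc M(C)$ with $\int\log|\det Df|\,d\mu\le0$. If moreover $f$ is a diffeomorphism, it contains no other measure.
\end{enumerate}
\end{theo}

\begin{corollary}\label{cor}
The set $\mc P_C$ consists exactly of the measures in $\mc M(C)$ satisfying Pesin's formula in each of the following cases:
\begin{enumerate}
\item[(i)] $C$ is dominated of index $u$, and every ergodic measure on $C$ has $\lambda_i\ge0$ for $i\le u$ and $\lambda_i\le0$ for $i>u$;
\item[(ii)] $M$ is the circle;
\item[(iii)] $f$ is a surface diffeomorphism and $C$ is dominated of index $1$.
\end{enumerate}
For every other chain class of a surface diffeomorphism, $\mc P_C=\{\mu\in\mc M(C):\int\log|\det Df|\,d\mu\le0\}$.
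\end{corollary}

Thus $\mc P(f)$ is completely determined for all $C^1$ circle coverings and surface diffeomorphisms.

\begin{remark}
Theorem~\ref{thmA} holds in all dimensions, but Theorem~\ref{thmB} does not determine $\mc P_C$ in every case when $d\ge3$. The perturbations built for Theorem~\ref{thmA} are only $C^1$-small. We do not treat critical points or discontinuities, so the piecewise theorem of \cite{TPS} is not a special case of ours.
\end{remark}

\subsection{Historical comments}

Positive results on nonautonomous perturbations usually start from uniform hyperbolicity, a spectral gap or loss of memory. See \cite{Kel,OSY,TPS}, \cite{CRV} for sequences converging to a hyperbolic map, and \cite{GL} for recent work on response. On the topological side, Franks \cite{Fr} showed that time dependent structural stability characterises Axiom~A with strong transversality. We know of no earlier necessary and sufficient condition for robustness of time averages among general smooth maps.

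For a single map, measures of rate zero are the weak pseudo-physical measures of Catsigeras, Cerminara and Enrich \cite{CCE2}, who relate them to Pesin's formula for $C^1$ Anosov diffeomorphisms. Such measures need not have a basin of positive volume. The new content of Theorem~\ref{thmA} is the implication (c)$\Rightarrow$(a). The implication (b)$\Rightarrow$(c) is the covering argument of \cite{KR}. Theorem~\ref{thmB}(2) adapts the autonomous inequality of \cite{CCE1,CYZ}. The proof of Theorem~\ref{thmB}(1) uses a version of Young's large deviation lower bound \cite{You}, and Theorem~\ref{thmB}(3) rests on the dichotomy of Bonatti, Gourmelon and Vivier \cite{BGV}.

Our construction is inspired by Katok's horseshoes \cite{Kat}, Bowen's horseshoe of positive measure \cite{Bow75} and the perturbations of Campbell and Quas \cite{CQ}. It uses a lemma on stretching sparse sets, whose proof follows the singular integral method of Allard \cite{All} and De~Philippis and Rindler \cite{DPR}. Closely related statements are in \cite{FK} for the plane, in \cite{DMM} for singular measures, and in \cite[Section~4]{QP}. We claim no novelty for that lemma, and prove the form we need.

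\subsection{Strategy of the Proof}

Suppose that $I(\mu)=0$. Then some long composition of maps near $f$ has a set of subexponentially small volume whose orbits have statistics close to $\mu$. We use chain recurrence to bring these orbits back to their starting point. Among the logarithms of the singular values of the composition there is a gap that is much wider than the logarithmic loss of volume. A short initial contraction moves this gap across zero, so the composition becomes hyperbolic. Repeating it, and letting the errors tend to zero, we obtain a compact set of full dimension in the basin of $\mu$ (Section~\ref{sec:dim}).

We then inflate this set (Section~\ref{sec:vol}). Working backwards in time, we expand volume at time $k$ by a factor $e^{\delta_k}$ wherever the set is sparse at an exponentially small scale. Because the scale is so small, the orbits hardly move. Because the dimension is full, the volume to be recovered by time $k$ is only $e^{o(k)}$, and so $\delta_k$ may tend to zero.

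\section{Applications}\label{sec:appl}

\paragraph{Conservative maps.} If $f$ is a volume preserving diffeomorphism, then $M$ is a single chain class. If there is no dominated splitting, Theorem~\ref{thmB}(3) shows that \emph{every} invariant measure has a basin of positive volume for some vanishing perturbation. On a surface, domination and preservation of area imply that $f$ is Anosov. If such an $f$ is $C^2$, area is the only measure satisfying Pesin's formula. Hence \emph{a $C^2$ area preserving surface diffeomorphism is robust if and only if it is Anosov or uniquely ergodic}. For instance, the standard map is not robust for any parameter. The proof of Theorem~\ref{thmB}(3) shows that a $C^\infty$-small time periodic forcing already destroys its statistics.

\paragraph{Robustness without hyperbolicity.} Corollary~\ref{cor}(i) applies to every ergodic automorphism of a torus, including those with eigenvalues of modulus one. Pesin's formula then says that the entropy is maximal, which singles out Haar measure \cite{Berg}. So these maps are robust and satisfy \eqref{LD}, also under dissipative perturbations.

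The same holds for the time one map of the geodesic flow of a closed negatively curved manifold. If $\mu$ satisfies Pesin's formula, its average along the flow is the Liouville measure \cite{BR}. That measure is ergodic for the time one map, and therefore equals $\mu$.

\paragraph{Intermittency.} Let $f$ be a $C^{1+\alpha}$ circle covering with $f'>1$ except at a neutral fixed point $0$, and with an absolutely continuous invariant probability $\mu$. The circle is one chain class, and both $\mu$ and $\delta_0$ satisfy Pesin's formula. So every measure $t\mu+(1-t)\delta_0$ is the exact limit of time averages on a set of positive length, for some vanishing perturbation. By Theorem~\ref{thmA}(3), the failure of robustness observed in \cite{TPS} is shared by every local diffeomorphism whose large deviations are slower than exponential.

\section{Proof}\label{sec:proof}

\subsection{Preliminaries}

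\subsubsection{Elementary perturbations}

Fix a $C^1$ neighbourhood $\mc U$ of $f$ and constants $L\ge2$, $r_0>0$ with the following property. Every $g\in\mc U$ is a covering with $\|Dg\|,\|(Dg)^{-1}\|\le L$, is injective on balls of radius $r_0$, and has $L$-Lipschitz inverse branches on such balls. We write $\Jac g=|\det Dg|$. Local diffeomorphisms preserve null sets and Hausdorff dimension, so finitely many terms of a vanishing perturbation can always be dropped.

A \emph{$\delta$-word} is a finite sequence of maps $\delta$-close to $f$ in $C^1$. We use the same letter for a word and for its composition. Constants in $O(\delta)$ depend only on $f$ and $M$. We use three simple facts.

\begin{itemize}
\item[(P1)] A $\delta$-small change of position and derivative at one point is realised by a smooth diffeomorphism that is $O(\delta)$-close to the identity (in each $C^r$ norm, with a constant depending on $r$). So $\delta$-pseudo-orbits are orbits of $O(\delta)$-words. Likewise, small translations and rotations of a fixed ball in a chart can be absorbed into the first or last map of a word.
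\item[(P2)] If $r$ is small and $\phi:B(z,2r)\to M$ is $\delta$-close to $f$ in $C^1$, then some map $O(\delta)$-close to $f$ equals $\phi$ on $B(z,r)$. Indeed, by (P1) we may assume $f(z)=\phi(z)$. The two maps then differ by $O(\delta r)$, and we interpolate with a cut-off function.
\item[(P3)] Let $G_0,\dots,G_{n-1}$ be words and $A_i$ compact sets with $A_i\cup G_i(A_i)\subset B(0,r)$ in a chart, $r$ small. Then there are vectors $|\omega_i|\le2r$ such that the set of $z_0$ whose orbit $z_{i+1}=G_i(z_i)+\omega_i$ satisfies $z_i\in A_i$ for all $i<n$ has volume at least $\prod_i\vol A_i$. To see this, take the $\omega_i$ independent and uniform in $B(0,2r)$. Each step succeeds with probability $\vol A_{i+1}/\vol B(0,2r)\ge\vol A_{i+1}$, and Fubini's theorem applies.
\end{itemize}

\subsubsection{Chain classes}

We use standard properties of chain recurrence, see \cite{HSZ}. A chain class $C$ is compact, $f(C)=C$, and its points are joined by arbitrarily fine pseudo-orbits inside $C$. Every ergodic measure is carried by one class. If $\dist(f(y_k),y_{k+1})\to0$, the limit set of $(y_k)$ lies in one class.

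Let $\mc C$ be the set of invariant probabilities carried by a single class. The following is immediate from the definitions.
\begin{itemize}
\item[(C)] Suppose that $\nu_j\to\nu$, $W(f_*\nu_j,\nu_j)\to0$, and any two points of the support of $\nu_j$ are joined by a $\delta_j$-pseudo-orbit, with $\delta_j\to0$. Then $\nu\in\mc C$.
\end{itemize}
In particular $\mc C$ is compact. Property (C) applies when $\nu_j$ is a limit of empirical measures of a $\delta_j$-pseudo-orbit, or the uniform measure on a periodic one.

\subsubsection{Hyperbolic strips}

Let $Q=B^u\times B^s$ be the product of the closed unit balls of $\R^u$ and $\R^{d-u}$, with the norm $|z|=\max(|z^u|,|z^s|)$. Call $z$ \emph{horizontal} if $|z^s|\le|z^u|$. For a $C^1$ map $\Phi$ and two points, put $\Delta=z-\tilde z$ and $\Delta'=\Phi(z)-\Phi(\tilde z)$. We consider the condition
\begin{equation}\tag{H$_\kappa$}
\max(|\Delta^u|,|\Delta'^s|)\le\kappa\max(|\Delta'^u|,|\Delta^s|)\qquad\text{for all }z,\tilde z.
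\end{equation}
For $\kappa<1$ it implies that horizontal differences have horizontal images. We say that $\Phi$ has \emph{expansion} $\Lambda$ if $|\Delta'^u|\ge\Lambda|\Delta^u|$ for horizontal $\Delta$. Its \emph{horizontal Jacobians} are the absolute determinants of the maps $w^u\mapsto(D\Phi\,w)^u$, where $w$ ranges over a $u$-plane of horizontal vectors.

\begin{lemma}\label{strips}
Let $\Phi_0,\dots,\Phi_{n-1}:Q\to\R^d$ satisfy {\rm(H$_{1/10}$)} and $|\Phi_k(0)|\le1/10$. Suppose that $\Phi_k$ has expansion $\Lambda_k$ and horizontal Jacobians in $[J_k^-,J_k^+]$. For $y\in B^s$ let $\Sigma(y)$ be the set of $x\in B^u$ such that the orbit of $(x,y)$ stays in $Q$ up to time $n$. Then $\Sigma(y)$ is compact and nonempty, has diameter at most $2\prod\Lambda_k^{-1}$, and
\[
\prod_k(J_k^+)^{-1}\le\frac{\vol\Sigma(y)}{\vol B^u}\le\prod_k(J_k^-)^{-1}.
\]
\end{lemma}

\begin{proof}
The map $\Psi(z)=(\Phi_k(z)^u,z^s)$ is injective by (H$_{1/10}$). Comparing $z$ with $0$, we see that $\Psi(z)\in\operatorname{int}Q$ implies $z\in\operatorname{int}Q$. By invariance of domain, $\Psi(Q)\cap\operatorname{int}Q$ is open and closed in $\operatorname{int}Q$. It contains $\Psi(0)$, so $\Psi(Q)\supset Q$.

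Hence the relation $\Phi_k(x,y)=(x',y')$ can be solved as $(x,y')=\Gamma_k(x',y)$ for $(x',y)\in Q$. By (H$_{1/10}$), $\Gamma_k$ is $\frac1{10}$-Lipschitz and maps $Q$ into $Q$. The contraction principle gives exactly one orbit $(x_k,y_k)_{k\le n}$ in $Q$ with prescribed $y_0$ and $x_n$. So $x_0\mapsto x_n$ is a bijection from $\Sigma(y)$ onto $B^u$. Differences and tangent planes stay horizontal, and the estimates follow by a change of variables.
\end{proof}

\subsection{From rate zero to full dimension}\label{sec:dim}

In this subsection $\mu$ is carried by a chain class $C$ and $I(\mu)=0$. We fix $p\in C$ and identify a neighbourhood of $p$ with a ball in $\R^d$ by the exponential chart. In the next two lemmas $\delta$ is small and fixed, and asymptotic notation refers to a sequence of words. Apart from $O(\delta)$, implied constants may depend on $\delta$. After each use of the pigeonhole principle we pass to a compact subset of at least half the volume.

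\begin{lemma}\label{closing}
There are $O(\delta)$-words $G$ of lengths $N\to\infty$ and compact sets $A$ such that $A\cup G(A)\subset B(0,\delta)$, $\vol A\ge e^{-o(N)}$, and the empirical measures along $G$ tend to $\mu$ uniformly on $A$.
\end{lemma}

\begin{proof}
Since $I(\mu)=0$, there are $\delta$-words $G$ and sets $A$ with the last two properties. As $\mu(C)=1$, each orbit from $A$ spends all but $o(N)$ of its time within $\delta$ of $C$. At the cost of a factor $N^2$ in volume, the first and last such times $k_1,k_2$ are constant on $A$. Keep the part of the word between them, and replace $A$ by its image at time $k_1$. Since $k_1$ and $N-k_2$ are $o(N)$, both properties persist. Now $A$ and $G(A)$ lie within $\delta$ of $C$.

By compactness there is $T_0$ such that every point within $\delta$ of $C$ is joined to $p$, in both directions, by $O(\delta)$-pseudo-orbits of length at most $T_0$. Losing a constant factor in volume, assume that $A$ and $G(A)$ have diameter less than $\delta L^{-T_0}$. Pick $z\in A$. By (P1), put before $G$ a word taking $p$ to $z$, and after $G$ a word taking $G(z)$ to $p$. Replace $A$ by its preimage near $p$ under the first of these words.
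\end{proof}

\begin{lemma}\label{gap}
There are $u\in\{0,\dots,d\}$, subspaces $U,S\subset\R^d$ of dimensions $u,d-u$, and a sequence of $O(\delta)$-words $F$, compact sets $A$ and numbers $J$, $b$ with $b\to\infty$, such that
\[
A\cup F(A)\subset B(0,2\delta),\qquad\vol A\ge e^{-o(b)},
\]
and, uniformly for $z\in A$:
\begin{itemize}
\item[(i)] the empirical measure of $z$ along $F$ tends to $\mu$;
\item[(ii)] the $u$ largest singular values of $D_zF$ are at least $e^{b/2}$ and have product in $[J,eJ]$, and the others tend to zero;
\item[(iii)] the span $S(z)$ of the $d-u$ least expanded singular directions tends to $S$, and $U(z)=D_zF(S(z)^\perp)$ tends to $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $G=(g_0,\dots,g_{N-1})$ and $A$ from Lemma~\ref{closing}. Choose $D=o(N)$ with $D\ge\sqrt N$ and $\vol A\ge e^{-D}$, and put $D_i=D(N/D)^{i/(d+2)}$. For each $z\in A$, one of the $d+1$ intervals $(D_i,D_{i+1}]$, $0\le i\le d$, contains none of the $d$ numbers $\log\sigma_l(D_zG)$. We may assume that it is the same interval $(a,b]$ for all $z$. Then $D\le a=o(b)$ and $b=o(N)$.

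Let $T=\lceil2a/\delta\rceil$. Fix $r$ small in terms of $\delta$ and the modulus of continuity of $Df$. Losing a factor $e^{O(a)}$ in volume, assume that $A\subset B(z_0,rL^{-T}e^{-\delta T})$ with $z_0\in A$. Let $z_k$ be the orbit of $z_0$. For $k\le T$ let $H_k$ be the homothety of ratio $e^{-\delta(T-k)}$ in the exponential chart at $z_k$. In these charts
\[
\phi_k=H_{k+1}^{-1}\circ g_k\circ H_k\qquad(k<T)
\]
fixes the origin and has derivative $e^{-\delta}Dg_k\circ H_k$. So $\phi_k$ is $O(\delta)$-close to $f$ on $B(z_k,2r)$. Use (P2) to replace $g_k$ by a map equal to $\phi_k$ on $B(z_k,r)$, and call the new word $F$.

Orbits starting in $H_0^{-1}(A)$ stay in the balls $B(z_k,r)$ until time $T$, and $H_T$ is the identity. Thus $F=G\circ H_0$ near $H_0^{-1}(A)$. We take this set as the new $A$. Its volume is at least $e^{-O(a)}$. Only the first $T=o(N)$ points of each orbit have changed, so (i) holds. Up to bounded factors, all singular values have been multiplied by $e^{-2a}$. Each is now either at least $e^{b/2}$ or $O(e^{-a})$.

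Finally use the pigeonhole principle to fix the number $u$ of large singular values, their product up to a factor $e$, and the spaces $S(z)$, $U(z)$ up to distance $1/b$. The cost is polynomial in $N$, hence $e^{o(b)}$. Passing to a subsequence makes $u$ constant and the spaces convergent.
\end{proof}

\begin{proposition}\label{fulldim}
There are a vanishing perturbation $\bg$ with terms in $\mc U$, a compact set $X$, a probability $\nu$ on $X$, and times $0=k_0<k_1<\cdots$ with $k_{i+1}-k_i=o(k_i)$, such that:
\begin{itemize}
\item[(i)] the empirical measure of $(\bg^k(x))_{k_i\le k<k_{i+1}}$ tends to $\mu$ as $i\to\infty$, uniformly for $x\in X$;
\item[(ii)] $\sup_{z}\nu(B(z,r))\le r^{d-o(1)}$ as $r\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of words.} Apply Lemma~\ref{gap} to a sequence of values of $\delta$ tending to zero, indexed by $j\ge1$. Along a subsequence, $u$ is constant and the spaces $S_j$ converge to a space $S$. Composing the words on both sides with rotations that tend to the identity as $j\to\infty$, we may assume that $S_j=S$ and that $U_j$ is transverse to $S$. Put $U_0=U_1$.

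Fix $j$. Use the splitting $U_j\oplus S$ in the target, and either $U_{j-1}\oplus S$ or $U_j\oplus S$ in the source. Let $P=D_zF$ and $\Delta'=P\Delta$. Write $\Delta=\Delta_1+\Delta_2$ with $\Delta_1\perp S(z)$ and $\Delta_2\in S(z)$. Along the sequence of Lemma~\ref{gap} we have
\[
\|\Delta_1\|\le e^{-b/2}\|\Delta'\|,\qquad P\Delta_1\in U(z),\qquad\|P\Delta_2\|=o(1)\|\Delta\|.
\]
Therefore $|\Delta^u|+|\Delta'^s|=o(1)(\|\Delta\|+\|\Delta'\|)$, which gives (H$_\kappa$) with $\kappa\to0$. Horizontal vectors make an angle with $S(z)$ that is bounded below. So $P$ has expansion $e^{b/3}$, and its horizontal Jacobians equal $J$ up to a bounded factor. The same estimates hold for matrices close enough to $P$, in particular for averages of $DF$ along short segments near $z$.

Taking a late term of the $j$-th sequence, we obtain a word $F_j$ of length $N_j$, a compact set $A_j$, and numbers $J_j$, $s_j>0$, $\Lambda_j=e^{b/3}\ge10$ with
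\[
\vol A_j\ge\Lambda_j^{-1/j}.
\]
On each ball $B(z,s_j)$ with $z\in A_j$, and for both source splittings, $F_j$ satisfies (H$_{1/20}$), has expansion $\Lambda_j$, and has horizontal Jacobians in
\begin{equation}\label{jac}
[\,J_j\Lambda_j^{-1/j},\ 2^{-d}J_j\Lambda_j^{1/j}\,].
\end{equation}
As $j\to\infty$ the maps in $F_j$ tend to $f$, the set $A_j\cup F_j(A_j)$ shrinks to $p$, and the empirical measures along $F_j$ tend to $\mu$ uniformly on these balls.

\medskip\emph{Step 2: many orbit segments.} A \emph{box} with axes $(U_j,S)$, centre $z$ and radius $\rho$ is the set $\{z+x+y:x\in U_j,\ y\in S,\ \|x\|,\|y\|\le\rho\}$. We identify it affinely with $Q$. Choose $\rho_j\downarrow0$ so that a Euclidean ball of radius $5\rho_j$ lies in a concentric box with axes $(U_j,S)$, which in turn lies in the concentric ball of radius $s_j$. Then choose $\beta_j\downarrow0$ so that vectors of length $2\beta_j$ lie in the box with these axes, centre $0$ and radius $\rho_{j+1}/10$.

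Fix $j$ and a large $n$. By (P3) there are translations $\omega_i$ such that the segments $z_{i+1}=F_j(z_i)+\omega_i$ with $z_0,\dots,z_{n-1}\in A_j$ start from a set of volume at least $\Lambda_j^{-n/j}$. Take a maximal family of such segments in which any two are more than $5\rho_j$ apart at some time $i<n$. By Lemma~\ref{strips} and Fubini's theorem, the points that stay $5\rho_j$-close to one segment have volume at most $K(\Lambda_j^{1/j}/J_j)^n$, with $K$ independent of $n$. So the family has at least $K^{-1}J_j^n\Lambda_j^{-2n/j}$ members.

Pass to a subfamily $E_j$ in which the initial points $z_0$ form a set of diameter at most $\beta_j$, and so do the end points $F_j(z_{n-1})$. This costs a factor independent of $n$. Thus we can fix $n=n_j$ so large that $E_j$ is nonempty and
\begin{equation}\label{count}
\#E_j\ge J_j^{n_j}\Lambda_j^{-3n_j/j},\qquad2^{-n_j}\rho_j\le\rho_{j+1}.
\end{equation}

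\medskip\emph{Step 3: concatenation.} A \emph{generation of type $j$} consists of $n_j$ copies of $F_j$, separated by the translations found in Step~2. Let $\bg$ consist of $q_1$ generations of type $1$, then $q_2$ of type $2$, and so on, where
\begin{equation}\label{qj}
q_j\ge j\,n_{j+1}(N_{j+1}+\log\Lambda_{j+1}).
\end{equation}
After each generation insert the translation that takes one chosen end point of its family to one chosen initial point of the next family. All translations tend to zero and are absorbed into the words by (P1). So $\bg$ is a vanishing perturbation. Let $k_i$ be the times at which the copies of the words $F_j$ begin. By \eqref{qj}, $k_{i+1}-k_i=o(k_i)$.

A \emph{code} is a choice of one segment in each generation. It determines a point at each time $k_i$, and we centre a box there. Its axes are $(U_j,S)$, where $F_j$ is the word just completed, and $(U_0,S)$ at time $0$. The radius is $\rho_j$ when the first generation of type $j$ begins. It is then divided by at most $2$ at each step until it reaches $\rho_{j+1}$, and stays constant until the type changes. At time $0$ we use the same centre for all codes, by keeping only one segment in the first generation.

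In box coordinates the successive maps satisfy (H$_{1/10}$), because consecutive radii have ratio at most $2$. They have expansion $\Lambda_j$, and by \eqref{jac} their horizontal Jacobians are at most $J_j\Lambda_j^{1/j}$. They send $0$ to $0$, except at the end of a generation. There the error has Euclidean length at most $2\beta_j$, hence norm at most $1/10$. So Lemma~\ref{strips} applies.

For each code $w$ and $y\in B^s$, the strips of that lemma are nested and shrink to a point $\xi(w,y)$. The map $\xi$ has closed graph, so it is continuous. Let $X$ be the set of points $(\xi(w,y),y)$ of the first box. Property (i) holds because the boxes lie in the balls of Step~1. Let $\nu$ be the law of $(\xi(w,y),y)$ when $y$ and the segments of $w$ are chosen uniformly and independently.

\medskip\emph{Step 4: dimension.} If $u=0$, then $X$ is the whole first box and (ii) is clear. Let $u\ge1$ and fix $y$. Consider the strips determined by the first $t$ generations. They are pairwise disjoint, because distinct segments of $E_j$ separate by more than $5\rho_j$, while the boxes have Euclidean radius at most $2\rho_j$. With products taken over the first $t$ generations, each strip $\Sigma$ satisfies
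\[
\operatorname{diam}\Sigma\le r_t:=2\prod\Lambda_j^{-n_j},\qquad\vol\Sigma\ge\vol B^u\prod\big(J_j\Lambda_j^{1/j}\big)^{-n_j}.
\]
By \eqref{count} the probability of its code is at most
\[
K\vol\Sigma\ \prod\Lambda_j^{4n_j/j}=r_t^{-o(1)}\vol\Sigma.
\]
Let $r_t\le r<r_{t-1}$. The strips that meet a ball of radius $r$ in $\R^u$ lie in the concentric ball of radius $2r$. Moreover $\log r_t/\log r_{t-1}\to1$ by \eqref{qj}. So, given $y$, the ball has probability at most $r^{u-o(1)}$, uniformly in $y$. Integrating over $y$ gives (ii).
\end{proof}

\subsection{From full dimension to positive volume}\label{sec:vol}

\subsubsection{Stretching sparse sets}

\begin{lemma}\label{div}
There is $K_d$ with the following property. If a compact set $A\subset\R^d$ occupies less than half the volume of each cube of the unit grid, then there is a vector field $v\in C_c^\infty$ with $\|v\|_{C^1}\le K_d$ and $\dv v\ge1$ on $A$.
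\end{lemma}

\begin{proof}
Suppose that no $v$ with $\|v\|_{C^1}\le1$ has $\min_A\dv v>c$. We bound $c$ from below in terms of $d$. Separating convex sets in $C(A)$, we get a probability $\theta$ on $A$ with $\int\dv v\,d\theta\le c\|v\|_{C^1}$ for all $v$. By the Hahn--Banach and Riesz theorems there are measures $G_{il}$, $G_i$, of total variation $O(c)$, such that
\[
\partial_i\theta=\sum_l\partial_lG_{il}+G_i .
\]
After a slight mollification these are all smooth integrable functions, and $\theta$ still vanishes on at least half of every cube.

Let $\chi\in C_c^\infty$ be a radial probability density that is positive on $[-1,1]^d$. Let $\Gamma$ be the fundamental solution of the Laplacian, and put $R=\Gamma-\Gamma*\chi$. By the mean value property $R$ has compact support. Its Laplacian is $\delta_0-\chi$, so
\begin{equation}\label{CZ}
\theta-\chi*\theta=\sum_{i,l}\partial_i\partial_lR*G_{il}+\sum_i\partial_iR*G_i.
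\end{equation}
Here $\partial_iR\in L^1$. Convolution with $\partial_i\partial_lR$ is a second order Riesz transform composed with $G\mapsto G-\chi*G$, and is therefore of weak type $(1,1)$ \cite[Chapter~II]{St}.

On a grid cube $Z$ we have $\chi*\theta\ge c_1\theta(Z)$, with $c_1>0$ depending only on $d$. So the right hand side of \eqref{CZ} has modulus at least $c_1\theta(Z)$ on half of $Z$. Its values on $Z$ depend only on the values of $G_{il},G_i$ in a concentric cube $Z^*$ of fixed size. The weak type inequality gives
\[
\tfrac12c_1\theta(Z)\le K\int_{Z^*}\Big(\sum|G_{il}|+\sum|G_i|\Big).
\]
Summing over $Z$ yields $c_1/2\le K'c$, as required.
\end{proof}

\begin{lemma}\label{stretch}
There are $c_0,\ell_*,\delta_*>0$, depending only on $M$, such that the following holds for $\ell\le\ell_*$ and $0<\delta\le\delta_*$. Every ball of radius $\ell$ has volume greater than $c_0\ell^d$. If $Z\subset M$ is compact and $m(Z\cap B(y,\ell))\le c_0\ell^d$ for all $y\in Z$, then there is a smooth diffeomorphism $h$ that is $O(\delta)$-close to the identity in $C^1$, moves points by at most $\ell$, and has $\Jac h\ge e^\delta$ on $Z$.
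\end{lemma}

\begin{proof}
Fix a finite atlas and a subordinate partition of unity $(\chi_i)$. In each chart use a grid whose side is a small fixed multiple of $\ell$. If $c_0$ is small, the part of $Z$ in the support of $\chi_i$ occupies less than half of each cube. Lemma~\ref{div}, rescaled, gives $v_i$ with $|v_i|=O(\ell)$, $|Dv_i|=O(1)$, and Euclidean divergence at least $1$ on that set. The Riemannian divergence of $v=\sum\chi_iv_i$ is at least $1-O(\ell)\ge1/2$ on $Z$. Put $h(x)=\exp_x(4\delta v(x))$. Then $\Jac h=1+4\delta\dv v+O(\delta^2)\ge e^\delta$ on $Z$.
\end{proof}

\subsubsection{Inflation}

Put $\ell_k=\ell_0(3L)^{-k}$, where $\ell_0\le\min(\ell_*,r_0/10)$ is fixed.

\begin{proposition}\label{inflate}
Let $\bg$ be a vanishing perturbation with terms in $\mc U$. Let $X$ be a compact set carrying a probability $\nu$ with $\sup_z\nu(B(z,r))\le r^{d-o(1)}$ as $r\to0$. Then there are a vanishing perturbation $\tilde\bg$ and a set $Y$ with $m(Y)>0$ such that, for $y\in Y$, the orbit $y_k=\tilde\bg^k(y)$ satisfies
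\begin{equation}\label{track}
\dist(y_k,\bg^k(X))\le\ell_k,\qquad\dist(y_{k+1},g_k(y_k))\le\ell_{k+1}\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
For $x\in X$ write $x_k=\bg^k(x)$, and put $X_k=\bg^k(X)$.

\medskip\emph{Step 1: the volume to be recovered.} Let
\[
V_k(x)=\{z:\ \dist(\bg^i(z),x_i)\le4\ell_i\text{ for }0\le i\le k\}.
\]
We claim that there are numbers $\alpha_k\ge1$, with $\alpha_k=o(k)$, such that for all $x\in X$
\begin{align}
\prod_{i<k}\Jac g_i(y_i)&\le e^{\alpha_k}\Jac\bg^k(x)\quad\text{whenever }\dist(y_i,x_i)\le5\ell_i\text{ for }i<k,\label{dist}\\
\nu(V_k(x))&\le e^{\alpha_k}\,\ell_k^d/\Jac\bg^k(x).\label{nuV}
\end{align}
Since $g_i\to f$ in $C^1$, the oscillation of $\log\Jac g_i$ on balls of radius $5\ell_i$ tends to zero. This gives \eqref{dist}, and the corresponding lower bound.

Define $V^+$ like $V_k(x)$, with $5\ell_i$ in place of $4\ell_i$. The map $\bg^k$ is injective on $V^+$, so $m(V^+)\le e^{o(k)}\ell_k^d/\Jac\bg^k(x)$. Also $V^+$ contains the $r$-neighbourhood of $V_k(x)$, for $r=\ell_kL^{-k}$. Hence
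\[
\nu(V_k(x))\,\min_zm(B(z,r))\le\int_{V^+}\nu(B(z,r))\,dm(z)\le r^{d-o(1)}m(V^+).
\]
As $\log(1/r)=O(k+1)$, this proves \eqref{nuV}.

Put $\delta_i=\min(\delta_*,\ 2\sup_{k\ge i}\alpha_k/k)$ for $i\ge1$. Then $\delta_i\to0$, and for some constant $K_0$
\begin{equation}\label{budget}
\sum_{0<i<k}\delta_i\ge2\alpha_k-K_0\qquad\text{for all }k\ge0.
\end{equation}

\medskip\emph{Step 2: a finite horizon.} Fix $n$. We define compact sets $Y_k$ and diffeomorphisms $h_k$ backwards in time. Start with $Y_n=\{y:\dist(y,X_n)\le\ell_n\}$. Given $Y_k$, with $k\ge1$, its sparse part is the compact set
\[
Z_k=\{y\in Y_k:\ m(Y_k\cap B(y,\ell_k))\le c_0\ell_k^d\}.
\]
Let $h_k$ be given by Lemma~\ref{stretch} for $Z_k$, $\ell_k$ and $\delta_k$. Put
\[
\tilde g_{k-1}=h_k^{-1}\circ g_{k-1},\qquad
Y_{k-1}=\{y:\ \dist(y,X_{k-1})\le\ell_{k-1},\ \tilde g_{k-1}(y)\in Y_k\}.
\]
We show that $m(Y_0)$ is bounded below independently of $n$.

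For $x\in X$ let $k=k(x)$ be the first time at which
\begin{equation}\label{stop}
m(Y_k\cap B(x_k,2\ell_k))>c_0\ell_k^d.
\end{equation}
This holds at time $n$, so $k(x)\le n$. Take $y_k\in Y_k\cap B(x_k,2\ell_k)$. For $i<k$ define $y_i=g_i^{-1}(h_{i+1}(y_{i+1}))$, using the inverse branch that sends $x_{i+1}$ to $x_i$. By backward induction
\[
\dist(y_i,x_i)\le L(2\ell_{i+1}+\ell_{i+1})=\ell_i .
\]
So $y_i\in Y_i$ and $B(y_i,\ell_i)\subset B(x_i,2\ell_i)$. Since \eqref{stop} fails at time $i$, we have $y_i\in Z_i$, and thus $\Jac h_i(y_i)\ge e^{\delta_i}$ for $0<i<k$.

Let $T(x)\subset Y_0$ be the set of the points $y_0$ obtained in this way. The map $y_k\mapsto y_0$ is injective, and $\Jac h_k$ is bounded below. By \eqref{stop}, \eqref{dist}, \eqref{budget} and \eqref{nuV},
\begin{equation}\label{gain}
m(T(x))\ge c\,\ell_k^d\,\frac{\exp\big(\sum_{0<i<k}\delta_i-\alpha_k\big)}{\Jac\bg^k(x)}\ge c'\,\nu(V_k(x)),
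\end{equation}
where $c,c'>0$ do not depend on $n$ or $x$.

For $k=0,1,\dots,n$ in turn, select a maximal family of points $x$ with $k(x)=k$ whose sets $T(x)$ are disjoint from each other and from those selected earlier. These families are finite, by the first inequality in \eqref{gain}. For every $x'\in X$, the set $T(x')$ meets $T(x)$ for a selected $x$ with $k(x)\le k(x')$. The $\tilde\bg$-orbit of a common point is within $2\ell_i$ of both $x_i$ and $x'_i$ for $i\le k(x)$. Hence $x'\in V_{k(x)}(x)$. Summing \eqref{gain} over the selected points gives $m(Y_0)\ge c'\nu(X)=c'$.

\medskip\emph{Step 3: passage to the limit.} Write $h_k^{-1}(x)=\exp_x(w_k(x))$. The field $w_k$ depends on $n$, but its $C^1$ norm is $O(\delta_k)$. Along a subsequence of $n$, each $w_k$ converges uniformly to a field whose supremum and Lipschitz constant are $O(\delta_k)$. This defines limiting maps $\tilde g_k$, which are locally bi-Lipschitz. The points that belong to infinitely many of the corresponding sets $Y_0$ form a set of volume at least $c'$. By uniform convergence, their orbits under the limiting maps satisfy \eqref{track}.

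It remains to make these maps $C^1$. A Lipschitz function on $\R^d$ agrees, outside a set of arbitrarily small measure, with a $C^1$ function whose Lipschitz constant is larger by at most a dimensional factor \cite[Section~6.6]{EG}. Using charts, replace each limiting field by a $C^1$ field of $C^1$ norm $O(\delta_k)$ that differs from it on a very small set. Finite compositions of the limiting maps are locally bi-Lipschitz. So we can take the $k$-th exceptional set so small that it affects a set of initial points of volume less than $2^{-k-2}c'$. The resulting sequence is a vanishing perturbation, and the unaffected initial points form the required set $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Part (1)]
Assume (c). Apply Proposition~\ref{fulldim} and then Proposition~\ref{inflate}. Let $y\in Y$. For each $i$ pick $x\in X$ with $\dist(y_{k_i},\bg^{k_i}(x))\le\ell_{k_i}$. By \eqref{track}, for $k_i\le k<k_{i+1}$,
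\[
\dist(y_k,\bg^k(x))\le2L^{k_{i+1}-k_i}\ell_{k_i},
\]
and the right hand side tends to zero. So the empirical measures of these segments of the orbit of $y$ tend to $\mu$. As $k_{i+1}-k_i=o(k_i)$, the point $y$ lies in the basin of $\mu$. This proves (a).

Clearly (a) implies (b). Assume (b). The basin is nonempty, so $\mu$ is carried by the limit set of an orbit of a vanishing perturbation, and hence by one chain class. Suppose that $I(\mu)>0$. After dropping finitely many terms of $\bg$, there are $\delta,c>0$ such that $m\{W(e_n^{\bg},\mu)<\delta\}\le e^{-cn}$ for large $n$. Let $B_n=\{W(e_n^{\bg},\mu)<\delta/2\}$ and $r_n=\delta L^{-n}/2$. The $r_n$-neighbourhood of $B_n$ has volume at most $e^{-cn}$. So $B_n$ is covered by $O(e^{-cn}r_n^{-d})$ balls of radius $2r_n$. The basin lies in $\limsup B_n$, and therefore has dimension at most $d-c/\log L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Part (2)]
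By Part (1), $\mc P(f)=\mc C\cap\{I=0\}$, which is compact. Let $\mc V$ be its open $\epsilon$-neighbourhood. Since $I>0$ on the compact set $\mc C\setminus\mc V$, we can cover that set by finitely many open balls, with union $\mc W$, such that
\[
m\{e_n^{\bg}\in\mc W\}\le Ke^{-cn}
\]
for all $\delta$-perturbations, if $\delta$ is small. By the Borel--Cantelli lemma, for almost every $x$ no limit of $e_n^{\bg}(x)$ lies in $\mc W$. By (C), for small $\delta$ all such limits lie in the neighbourhood $\mc V\cup\mc W$ of $\mc C$. So they lie in $\mc V$. Thus $\mc P(f)$ is nonempty and robust.

Conversely let $\mc K$ be robust and $\mu\in\mc P(f)$. Dropping initial terms of a vanishing perturbation gives, for every $\delta$, a $\delta$-perturbation for which the basin of $\mu$ has positive volume. Hence $\mu\in\mc K$.
\end{proof}

\begin{proof}[Proof of Part (3)]
Estimate \eqref{LD} implies robustness by the Borel--Cantelli lemma. Suppose conversely that $\mc P(f)=\{\mu\}$, and let $C$ be the class that carries $\mu$. By compactness it is enough to prove that $I(\nu)=0$ implies $\nu=\mu$. By Part (1) we need only show that $\nu(C)=1$.

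Almost every $f$-orbit equidistributes with respect to $\mu$. So every point can be joined to $C$ by arbitrarily fine pseudo-orbits. It follows that for each $\eta>0$ there is $\delta>0$ such that $\delta$-pseudo-orbits starting within $\delta$ of $C$ stay within $\eta$ of $C$. Otherwise we would find in the limit a point outside $C$ that is joined to $C$ in both directions.

As $I(\nu)=0$, there are $o(1)$-words of lengths $N\to\infty$, and sets $A$ on which the empirical measures tend uniformly to $\nu$, with $m(A)\ge e^{-D}$, $D=o(N)$ and $D\to\infty$. We claim that for large $N$ some orbit from $A$ comes within $\delta$ of $C$ before time $\eta N$.

Suppose that this fails along a subsequence. Choose $q\to\infty$ slowly, with $q\le D$, and times $t_1<\dots<t_q\le\eta N$ such that $t_1/D\to\infty$ and $\min_it_{i+1}/t_i\to\infty$. For $x\in A$, the orbit points at two times $t_i<t_{i'}$ are $o(1)$-close. So the empirical measure of $x$ at time $t_{i'}$ is $o(1)$-close to the uniform measure on a periodic $o(1)$-pseudo-orbit. Cover the space of probabilities by at most $D$ balls of radius $o(1)$. On a subset of $A$ of volume at least $e^{-D}/D^2$, both $i'$ and the ball containing this empirical measure are constant.

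Let $\nu'$ be a limit of these balls. Since $t_{i'}/D\to\infty$ we have $I(\nu')=0$, and $\nu'\in\mc C$ by (C). Thus $\nu'=\mu$. But $\nu'$ gives no mass to the open $\delta$-neighbourhood of $C$. This contradiction proves the claim.

The orbit given by the claim stays within $\eta$ of $C$ after time $\eta N$. So $\nu$ gives mass at least $1-\eta$ to the closed $\eta$-neighbourhood of $C$. Letting $\eta\to0$ we obtain $\nu(C)=1$.
\end{proof}

\appendix
\section{Entropy and Lyapunov Exponents}

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of Part (1)]
Let $\mu_1,\mu_2\in\mc P_C$ and $t\in[0,1]$. Lemma~\ref{closing}, with the same point $p$, gives $O(\delta)$-words $G_i$ of lengths $N_i$ and sets $A_i$ with $\vol A_i\ge e^{-\delta N_i}$, on which the empirical measures are $\delta$-close to $\mu_i$. Use (P3) to concatenate many copies of $G_1$ and $G_2$, with total lengths in a ratio close to $t:(1-t)$. We get $O(\delta)$-words of arbitrarily large length $n$ whose empirical measures are $O(\delta)$-close to $t\mu_1+(1-t)\mu_2$ on a set of volume at least $e^{-\delta n}$. So this measure has rate zero, and $\mc P_C$ is convex by Theorem~\ref{thmA}.

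Now let $\mu$ be ergodic, $h=h_\mu(f)$ and $\lambda=\sum\lambda_i^+$. We prove that
\begin{equation}\label{young}
I(\mu)\le\lambda-h.
\end{equation}
Fix $\epsilon>0$. For large $N$ the function $\psi(x)=\sum_i\log^+\sigma_i(D_xf^N)$ has $\int\psi\,d\mu\le N(\lambda+\epsilon)$. By Birkhoff's theorem and the local entropy formula \cite{BK}, there is $\rho>0$ with the following property. For all large $n$ there are at least $e^{nN(h-\epsilon)}$ points $x$ whose orbits $x_k=f^{kN}(x)$, $k<n$, are pairwise $\rho$-separated, whose empirical measures under $f$ at time $nN$ are $\epsilon$-close to $\mu$, and for which $\sum_{k<n}\psi(x_k)\le nN(\lambda+2\epsilon)$.

Let $\eta<\rho/2$ be small in terms of $N$ and $\epsilon$. Linearising $f^N$, we see that
\[
\Omega_k=B(x_k,\eta)\cap f^{-N}B(x_{k+1},\eta)\quad\text{satisfies}\quad m(\Omega_k)\ge c\,\eta^de^{-\psi(x_k)},
\]
where $c\in(0,1)$ depends only on $M$. Take smooth vector fields $V_i$ that span every tangent space. Let $\tau(z)=\exp_z(\sum t_iV_i(z))$, with $(t_i)$ uniform in a ball whose radius is a large fixed multiple of $\eta$. Then $\tau$ is $O(\eta)$-close to the identity. Decreasing $c$, the law of $\tau(z)$ dominates $c\,\eta^{-d}m$ on $B(z,2\eta)$.

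Let $z_0$ have law $m$, and let $z_{k+1}=\tau_k(f^N(z_k))$ with independent copies $\tau_k$ of $\tau$. The probability that $z_k\in\Omega_k$ for all $k<n$ is at least $\eta^dc^{2n}e^{-nN(\lambda+2\epsilon)}$. These events are disjoint for different $x$. So for some choice of the $\tau_k$, the empirical measure is $2\epsilon$-close to $\mu$ on a set of volume at least $\eta^dc^{2n}e^{-nN(\lambda-h+3\epsilon)}$. Letting $\epsilon\to0$ and $N\to\infty$ gives \eqref{young}.

By Theorem~\ref{thmA}, ergodic measures satisfying Pesin's formula belong to $\mc P(f)$. If $\mu\in\mc M(C)$ satisfies the formula, then by Ruelle's inequality $h\le\lambda$ \cite{Rue} so does almost every ergodic component. Since $\mc P_C$ is compact and convex, it contains $\mu$.
\end{proof}

\begin{proof}[Proof of Part (2)]
Let $\bg$ be a vanishing perturbation for which the basin $Y$ of $\mu$ has positive volume. Put $\lambda=\int(\lambda_1+\dots+\lambda_u)\,d\mu$, fix $\epsilon>0$, and let $B_n(y,\rho)$ be the set of points whose $\bg$-orbit stays $\rho$-close to that of $y$ before time $n$. We claim that there is $\rho>0$ such that for all $y\in Y$
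\begin{equation}\label{bowen}
m(B_n(y,\rho))\le e^{-n(\lambda-\epsilon)}\qquad\text{for large }n.
\end{equation}

Let $E\oplus F$ be the dominated splitting over the space $\hat C$ of full orbits in $C$, with $F=0$ if $u=d$. Choose $N$ so that the norm of $Df^N|F$ is at most a quarter of the conorm of $Df^N|E$. The orbit $y_k=\bg^k(y)$ approaches $C$. So there are $\hat x_k\in\hat C$ whose distance from the shifted sequence $(y_{k+i})_i$ tends to zero, in the product metric. Their empirical measures converge to the unique invariant lift of $\mu$. Hence the averages of $\log\Jac(Df|E(\hat x_k))$ converge to $\lambda$.

Use exponential charts at the points $y_{kN}$, with the splitting at $\hat x_{kN}$ transported there. Given $\eta>0$, there is $\rho$, independent of $y$, such that for $k\ge k_0(y)$ the $N$-step map between these charts has derivative $\eta$-close to the block diagonal map $Df^N(\hat x_{kN})$ on the ball of radius $\rho$. For small $\eta$, nonzero differences in the cone $|\Delta^F|\le|\Delta^E|$ remain nonzero and in the cone.

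Slice the set of points that stay in these balls from time $k_0N$ to time $kN$ by planes parallel to $E$. On each slice the $E$-coordinate at time $kN$ is an injective function with values in a bounded set. Its Jacobian is at least $\exp(kN(\lambda-O(\eta))-o(k))$. Changing variables and using Fubini's theorem gives \eqref{bowen}, since the first $k_0N$ steps only affect the constant.

Take a finite partition of diameter less than $\rho$ whose boundaries are $\mu$-null. Choose $N'$ so that its $N'$-step refinement has entropy at most $N'(h_\mu(f)+\epsilon)$. Since $g_k\to f$, the frequency of each block of length $N'$ in the itinerary of $y\in Y$ converges to its $\mu$-measure. By the standard counting estimate (see \cite{Bow73}), at most $e^{n(h_\mu(f)+2\epsilon)}$ itineraries of length $n$ have frequencies sufficiently close to these values.

On a subset $Y'\subset Y$ of positive volume, this closeness and \eqref{bowen} hold from a common time on. Points with the same itinerary as $y$ lie in $B_n(y,\rho)$. Hence $0<m(Y')\le e^{n(h_\mu(f)-\lambda+3\epsilon)}$ for large $n$, and $h_\mu(f)\ge\lambda$.
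\end{proof}

\begin{proof}[Proof of Part (3)]
We use the following theorem of \cite{BGV}, see also \cite{BB}. Given $d$, $L$ and $\epsilon$, there is $\ell$ such that a periodic sequence of linear isomorphisms in dimension $d$, bounded by $L$ together with their inverses and of period at least $\ell$, has one of two properties. Either it has a nontrivial invariant splitting $E\oplus F$ such that, for every product of $\ell$ consecutive maps, the norm on $F$ is at most half the conorm on $E$. Or it has an $\epsilon$-perturbation whose product over the period has all eigenvalues of the same modulus.

Let $\mu\in\mc M(C)$ satisfy $\int\log\Jac f\,d\mu\le0$. Join long generic segments of finitely many ergodic components by pseudo-orbits inside $C$ that pass through a $\delta$-net. This gives a periodic $\delta$-pseudo-orbit $(z_k)$ of large period which is $\delta$-dense in $C$ and whose uniform measure is $\delta$-close to $\mu$. Apply the theorem to $D_{z_k}f$ followed by parallel transport to $z_{k+1}$.

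The first alternative gives an exponential gap between two consecutive singular values, with constants depending only on $\ell$ and $L$. If it held for arbitrarily small $\delta$, then in the limit $C$ would be dominated of some index $u<d$. So for small $\delta$ the second alternative holds. The average logarithm of the perturbed determinants is at most $O(\epsilon)$. After multiplying each linear map by $e^{-O(\epsilon)}$, all eigenvalues have modulus less than one.

By (P1) these linear maps are the derivatives along $(z_k)$ of a time periodic perturbation $\tau_k\circ f$, where the $\tau_k$ are $C^\infty$-close to the identity. The orbit $(z_k)$ then attracts an open set. As $\epsilon$ and $\delta$ are arbitrarily small, $I(\mu)=0$ and $\mu\in\mc P_C$.

Finally let $f$ be a diffeomorphism and $\mu\in\mc P(f)$. We may assume that all $g_k$ are diffeomorphisms. If $\int\log\Jac f\,d\mu>0$, then $\Jac\bg^n$ tends uniformly to infinity on a subset of the basin of positive volume. This is impossible for injective maps of $M$.
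\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

In case (i) we have $\lambda_1+\dots+\lambda_u=\sum\lambda_i^+$. The claim follows from Parts (1) and (2) of Theorem~\ref{thmB} and Ruelle's inequality.

An ergodic measure of a $C^1$ map with all exponents negative is carried by an attracting periodic orbit \cite{Ara}. Such an orbit is a whole chain class. Its measure satisfies Pesin's formula and belongs to $\mc P(f)$. For a diffeomorphism, an ergodic measure with all exponents positive is likewise carried by a repelling periodic orbit, which is a whole chain class. This measure does not satisfy Pesin's formula, and it is excluded from $\mc P(f)$ by Theorem~\ref{thmB}(2) with $u=d$. Every other class in cases (ii) and (iii) satisfies (i) with $u=1$. The last assertion is Theorem~\ref{thmB}(3). \qed

\end{document}
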